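\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\Cnf{C^2_{\mathrm{nf}}}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\AsPer}{AsPer}
\DeclareMathOperator{\Asymp}{Asymp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Wandering sets and Li-Yorke pairs]
{Wandering sets, scrambled sets and Li-Yorke pairs of interval maps,
without real bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37E05, Secondary: 26A18, 37B20}
\keywords{Strongly wandering set, scrambled set, Li-Yorke pair, interval map}

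\begin{abstract}
We give a short proof of the theorems of Bruin and Jim\'enez L\'opez that
strongly wandering sets and measurable scrambled sets of a smooth multimodal
map are Lebesgue null. Their theorems on asymptotic pairs and on typical
Li-Yorke pairs follow as well. Real bounds, induced Markov maps and negative
Schwarzian derivative are replaced by a counting argument around the three
closest points of a finite orbit. All results are obtained for $C^2$ maps with
non-flat critical points; two of them were proved before under a $C^3$
hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Chaos in the sense of Li and Yorke \cite{LY} asks only for an uncountable set
of points with a certain behavior. Whether Lebesgue measure detects that
behavior is another matter, which Bruin and Jim\'enez L\'opez \cite{BJ}
settled for smooth interval maps. The purpose of this paper is to reach their
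results by a much shorter route.

Let $I=[0,1]$. We write $f\in\Cnf(I)$ if $f:I\to I$ is $C^2$, its critical set
$\Crit$ is finite, and near each $c\in\Crit$ we have
$f=f(c)\pm|\varphi_c|^{\ell_c}$, where $\ell_c>1$ and $\varphi_c$ is a $C^2$
diffeomorphism with $\varphi_c(c)=0$. The sign may depend on the side of $c$,
so inflection points are allowed.

\begin{definition}
Put $d_n(x,y)=|f^n(x)-f^n(y)|$.
\begin{itemize}
\item The pair $(x,y)$ is \emph{asymptotic}, written $(x,y)\in\Asymp$, if
$d_n(x,y)\to0$. It is \emph{Li-Yorke} if
$0=\liminf_n d_n(x,y)<\limsup_n d_n(x,y)$.
\item A set is \emph{scrambled} if all pairs of distinct points in it are
Li-Yorke.
\item A point is \emph{asymptotically periodic}, written $x\in\AsPer$, if it
forms an asymptotic pair with a periodic point.
\item A measurable set $W$ is \emph{strongly wandering} if it misses $\AsPer$
and the sets $f^n(W)$, $n\ge0$, are pairwise disjoint.
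\end{itemize}
\end{definition}

Strongly wandering sets go back to Blokh and Lyubich \cite{BL}, who worked
with negative Schwarzian derivative. The central result is the following.

\begin{maintheorem}\label{thmA}
Strongly wandering sets of a map $f\in\Cnf(I)$ are Lebesgue null.
\end{maintheorem}

The same argument controls scrambled sets and asymptotic pairs.

\begin{maintheorem}\label{thmB}
Measurable scrambled sets of a map $f\in\Cnf(I)$ are Lebesgue null.
\end{maintheorem}

\begin{maintheorem}\label{thmC}
For $f\in\Cnf(I)$, the set $\Asymp\setminus(\AsPer\times\AsPer)$ is null in
$I\times I$.
\end{maintheorem}

In the next statement an \emph{attractor} is a closed invariant set
$\mathcal A$, minimal with the property that $\{x:\omega(x)\subset\mathcal A\}$
has positive measure.

\begin{maintheorem}\label{thmD}
Suppose that $f\in\Cnf(I)$ is topologically mixing and has no Cantor
attractor. Then $f\times f$ is ergodic for Lebesgue measure. Moreover, for
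every $x\in I$ and almost every $y\in I$,
\[
\liminf_{n\to\infty}d_n(x,y)=0,\qquad \limsup_{n\to\infty}d_n(x,y)\ge1/2 .
\]
In particular almost every pair is Li-Yorke, and $f$ is Li-Yorke sensitive
with constant $1/2$.
\end{maintheorem}

These are Theorems A--D of \cite{BJ}, where B and D are proved for $C^3$ maps.
We know of no other proof of them; the later paper \cite{BO} quotes the $C^3$
versions. Theorem E of \cite{BJ} lists the alternatives that
Theorem~\ref{thmC} leaves open near a wild attractor and realizes them by
examples. We do not revisit it.

The proof in \cite{BJ} rests on arbitrarily small nice neighborhoods of the
critical set with uniform Koebe space. Their construction uses the real bounds
of van Strien and Vargas \cite{SV}, a refinement of work of Cai and Li
\cite{CL}, and a separate study of the geometry of Feigenbaum solenoids.
Theorems B and D also need an induced Markov map, obtained with the help of
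\cite{BM} and of negative Schwarzian derivative for high iterates \cite{Ko}.
None of this is needed here. Theorems \ref{thmA}--\ref{thmC} use only the
absence of wandering intervals, an elementary theorem of Coppel, and the Koebe
Principle, whose short proof is included. For Theorem~\ref{thmD} we also quote
the classification of attractors, only to turn its hypothesis into the
statement that typical orbits are dense.

The idea is to follow one density point $x$ of a set $W$. Suppose that
$\omega(x)$ has no periodic point. We stop the orbit at a suitable time and
take its three closest points. An interval five times as long as their span
contains at most twelve points of this finite orbit, so we get Koebe space for
free. A count shows that the pullbacks of this interval have bounded overlap.
Hence each of three iterates of $W$ almost fills an interval to the left or to
the right of the triple, and two of them must use the same side. If instead
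$\omega(x)$ contains a periodic point, then infinitely many iterates of $W$
almost fill one fixed interval.

Several ingredients are old. Getting space from a smallest interval is a
standard device \cite{Ma,MS}, and our count is modeled on
\cite[Lemmas 2 and 3]{SV}. The closest earlier work in spirit is Lyubich's
\cite{Ly}. It carries density along chains of bounded multiplicity, for
invariant sets rather than single iterates, and it bounds passages through
turning points by nesting symmetric intervals, as we do.
Section~\ref{sec:periodic} is a version of the passage to large scale in
\cite{Ma,BM}, using a pair of intervals like the nice couples of \cite{RL}.
What we add is the use of a closest triple, together with a stopping rule that
makes the count work along an orbit that need not be recurrent.

\section{Preliminaries}\label{sec:prelim}

\subsection{Interval maps}

As usual, we extend $f$ to a map of the same class on a compact interval
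$\hat I$ that contains $I$ in its interior, so that
$f(\partial\hat I)\subset\partial\hat I$. Let $d$ be the number of critical
points of the extension. The orbits we follow stay in $I$. We write
$x_n=f^n(x)$, and $|A|$ for Lebesgue measure. Intervals are open and contained
in $\hat I$ unless we say otherwise. A point is \emph{preperiodic} if its orbit
is finite. An interval $U$ is \emph{nice} if the orbits of its endpoints never
enter $U$.

We use two classical theorems.
\begin{itemize}
\item A $C^2$ map with non-flat critical points has no wandering intervals,
that is, no nondegenerate interval is strongly wandering; see \cite{MMS} and
\cite[Chapter IV, Theorem A]{MS}.
\item If every periodic point of a continuous self-map of a compact interval
is fixed, then every orbit converges \cite{Co}.
\end{itemize}

\begin{lemma}\label{lem:top}
Let $J$ be a nondegenerate interval, open or closed, with
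$J\not\subset\AsPer$. Then $\orb(J)=\bigcup_{n\ge0}f^n(J)$ contains infinitely
many periodic points. If $J$ is open, some iterate of $f$ has a turning point
in $J$.
\end{lemma}

\begin{proof}
If the intervals $f^n(J)$ were pairwise disjoint, their lengths would tend to
zero, so $J$ would miss $\AsPer$ and be wandering. Hence $f^n(J)$ meets
$f^{n+p}(J)$ for some $n\ge0$, $p\ge1$. Then $T=\bigcup_{j\ge0}f^{n+jp}(J)$ is
an interval with $f^p(T)\subset T$ and $T\not\subset\AsPer$. If $\overline T$
contained only finitely many periodic points, Coppel's theorem for an iterate
of $f^p$ fixing all of them would give $T\subset\AsPer$. If $J$ is open and no
iterate has a turning point in $J$, then $f^p$ is monotone on $T$, and again
$T\subset\AsPer$.
\end{proof}

\subsection{Distortion results}

Let $G\ni x_k$ be an interval. Its \emph{pullback chain} along $x$ is
$(G_i)_{i=0}^k$, where $G_i$ is the component of $f^{-(k-i)}(G)$ containing
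$x_i$. Thus $f(G_i)\subset G_{i+1}$ and
$f(\partial G_i)\subset\partial G_{i+1}$. The \emph{order} of the chain is the
number of $i<k$ for which $G_i$ meets $\Crit$. Its \emph{multiplicity} is the
largest number of indices $i$ for which the $G_i$ have a common point. We say
that $H$ is \emph{$\xi$-well inside} $G$ if both components of $G\setminus H$
have length at least $\xi|H|$.

The following form of the Koebe Principle is \cite[Proposition 2]{SV}. We
prove it in the appendix.

\begin{proposition}\label{prop:koebe}
For all $\xi,S>0$ there are $\kappa\ge1$ and $\xi'>0$ with the following
property. Suppose that $H\subset G$, that $f^k|_G$ is a diffeomorphism, that
$f^k(H)$ is $\xi$-well inside $f^k(G)$, and that $\sum_{i<k}|f^i(H)|\le S$.
Then $\sup_H|Df^k|\le\kappa\inf_H|Df^k|$, and $H$ is $\xi'$-well inside $G$.
\end{proposition}

To pass critical points we need one inequality: there is $A=A(f)$ such that
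\begin{equation}\label{eq:nonflat}
\sup_J|Df|\le A\,|f(J)|/|J|\qquad\text{for every interval } J .
\end{equation}
Indeed, near $c\in\Crit$ the quantity $|Df(y)|$ is comparable to
$|y-c|^{\ell_c-1}$. So if $J$ is near $c$, then on the third of $J$ farthest
from $c$ the map $f$ is monotone and $|Df|$ is comparable to $\sup_J|Df|$. For
short intervals away from $\Crit$ the inequality is clear, and for long ones
it follows by compactness.

\begin{lemma}\label{lem:density}
For all $\xi,K>0$ there is $C$ with the following property. Let $H\ni x_k$ be
$\xi$-well inside $G$, and let $(H_i)$, $(G_i)$ be their pullback chains along
$x$. Assume that $(G_i)$ has order at most $K$ and that $\sum_i|H_i|\le K$.
Then $f^k(H_0)$ contains the interval between $x_k$ and one of the endpoints of
$H$, and for every measurable set $W$,
\[
|f^k(H_0)\setminus f^k(W)|\le C\,|H|\,\frac{|H_0\setminus W|}{|H_0|}.
\]
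\end{lemma}

\begin{proof}
The first assertion holds because $f^k(\partial H_0)\subset\partial H$. Cut the
chain into at most $2K+1$ blocks: single steps $i\to i+1$ where $G_i$ meets
$\Crit$, and maximal runs of other steps. Consider a block from $i$ to $j$
with $H_j$ $\zeta$-well inside $G_j$. We claim that $H_i$ is $\zeta'$-well
inside $G_i$ and
\[
\sup_{H_i}|Df^{j-i}|\le C'|H_j|/|H_i|,
\]
where $\zeta',C'>0$ depend only on $\zeta$, $K$ and $f$.

For a run this is Proposition~\ref{prop:koebe}. For a single step the
derivative bound is \eqref{eq:nonflat}. Let $L$ be a component of
$G_i\setminus H_i$. Its image joins $\partial H_j$ to $\partial G_j$, so
$|f(L)|\ge\zeta|H_j|$. By \eqref{eq:nonflat} for the interval $L\cup H_i$,
\[
|f(L)|\le A\,|L|\,\frac{|f(L)|+|H_j|}{|H_i|}
\le A(1+1/\zeta)\,\frac{|L|}{|H_i|}\,|f(L)| .
\]
This bounds $|L|/|H_i|$ from below and proves the claim.

Going backwards through the blocks and multiplying, we get
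$|Df^k|\le C|H|/|H_0|$ on $H_0$. Finally,
$f^k(H_0)\setminus f^k(W)\subset f^k(H_0\setminus W)$.
\end{proof}

\section{Limit sets without periodic points}\label{sec:aperiodic}

In this section $x\in I$ is a point such that $\omega(x)$ contains no periodic
point. The points $x_n$ are then distinct, and the compact set
$X=\overline{\orb(x)}$ misses $\AsPer$. For an interval $T$ put
$\Omega(T)=\bigcup_{s\ge0}f^{-s}(T)$.

\begin{lemma}\label{lem:small}
For every $\eps>0$ there is $\delta>0$ such that, if $T$ meets $X$ and
$|T|<\delta$, then all components of $\Omega(T)$ that meet $X$ are shorter
than $\eps$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:top}, each point of $X$ has preperiodic points arbitrarily
close to it on both sides. So we can cover $X$ by finitely many intervals
shorter than $\eps$ with preperiodic endpoints. The orbits of these endpoints
form a finite forward invariant set $P$ disjoint from $X$. Take
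$\delta=\dist(P,X)$. Then $T$ misses $P$, and hence so does $\Omega(T)$.
\end{proof}

The next lemma is the heart of the paper. Its proof is purely combinatorial.

\begin{lemma}\label{lem:triple}
There is $K=K(d)$ with the following property. For every $\eps>0$ there are
$u\in I$, $r>0$ and three different times $k$ with $x_k\in[u,u+r]$ such that,
for each of them, the pullback chain $(G_i)_{i=0}^k$ of $G=(u-2r,u+3r)$ along
$x$ has multiplicity at most $K$ and consists of intervals shorter than
$\eps$.
\end{lemma}

\begin{proof}
Call an interval $V$ a \emph{trap} if it contains a turning point belonging to
$\omega(x)$ and $f^s(V)\subset V$ for some $s\ge1$. We distinguish two cases.
\begin{itemize}
\item[(a)] The lengths of traps are bounded away from zero, or there are none.
\item[(b)] There are arbitrarily short traps.
\end{itemize}
We may take $\eps$ smaller than the distances between turning points, than
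$\dist(I,\partial\hat I)$, and than $\dist(c,\orb(x)\setminus\{c\})$ for each
turning point $c\notin\omega(x)$. In case (a) we also take it smaller than the
length of any trap. An interval shorter than $\eps$ around a turning point $c$
is called \emph{symmetric} if its endpoints have the same image. Two symmetric
intervals around $c$ are always nested.

\medskip
{\bf Step 1: Stopping the orbit.}
Let $V$ be an interval meeting $\omega(x)$; in case (b), let it be a trap. Call
the components of $\Omega=\Omega(V)$ \emph{cells}, and let $U$ be the cell
containing $V$. Let $\delta$ be given by Lemma~\ref{lem:small}. By that lemma,
we can take $V$ so short that $|U|<\delta/5$ and all cells meeting $X$ are
shorter than $\eps$.

The orbit of $x$ visits $V$ infinitely often, so it lies in $\Omega$. Every
cell other than $U$ is mapped into a single cell. Hence the orbit cannot visit
a cell twice without passing through $U$, for it would then cycle outside $U$
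forever. Let $N$ be the time of the fifteenth visit to $U$, and put
$F=\{x_0,\dots,x_N\}$. Then
\begin{equation}\label{eq:15}
\text{every cell contains at most $15$ points of $F$.}
\end{equation}

Let $[u,u+r]$ be a shortest closed interval containing three points of $F$, and
let $x_k$ be any of the three. We have $0<r\le|U|$, so $|G|<\delta$ and all
$G_i$ are shorter than $\eps$. Since $\overline G$ is covered by six closed
intervals shorter than $r$,
\begin{equation}\label{eq:12}
\text{$\overline G$ contains at most $12$ points of $F$.}
\end{equation}

{\bf Step 2: Each turning point $c$ lies in $G_i$ for at most $15$ indices
$i<k$.}
If $c\notin\omega(x)$, then $c\in G_i$ forces $x_i=c$, which happens at most
once. So let $c\in\omega(x)$. All $G_i\ni c$ with $i<k$ are symmetric.

In case (a), let $l<k$ be the last index with $c\in G_l$, and let $c\in G_i$,
$i<l$. The inclusion $G_l\subset G_i$ would make $G_i$ a trap. Therefore
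$G_i\subset G_l$, and so $x_{i+k-l}\in G$. By \eqref{eq:12} there are at most
$12$ indices, including $l$.

In case (b) we have $f^{-1}(\Omega)=\Omega$. Thus cells map into cells and
endpoints to endpoints, and $U$ belongs to a cycle of cells
$U=D_0,\dots,D_{p-1}$. Their endpoints are preperiodic, so
$\omega(x)\subset\bigcup_jD_j$. The cell $D=D_j$ containing $c$ is symmetric.
Since $f^p(\omega(x))=\omega(x)$, the interval
$f^p(\overline D)\subset\overline D$ contains $c$, and it also contains an
endpoint of $D$. By symmetry, $f^{p+1}(\overline D)=f(\overline D)$. So every
$f^s(\overline D)$, $s\ge1$, equals $f^{s'}(\overline D)$ for some
$1\le s'\le p$. If $n$ is the time of the first visit to $U$, then $N=n+14p$,
and $f^{s'}(\overline D)$ contains the $13$ points $x_{n+j+s'+mp}\in F$,
$0\le m\le12$. By \eqref{eq:12}, no $G_i$ with $i<k$ can contain $D$. Hence
$c\in G_i$ implies $x_i\in G_i\subset D$, and \eqref{eq:15} applies.

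\medskip
{\bf Step 3: Counting.}
Call a cell \emph{occupied} if it meets $F$, and let $\nu(T)$ be the number of
occupied cells contained in $T$. An occupied cell $D$ contains some $x_m$ with
$m<N$, because $x_N$ is not the first visit to $U$. If $f$ is monotone on $D$,
then $f(D)$ is an interval around $x_{m+1}$ whose endpoints are outside
$\Omega$. So $f(D)$ contains an occupied cell. It follows that
$\nu(T)\le\nu(f(T))$ whenever $f$ is monotone on $T$.

Therefore $\nu(G_i)\le\nu(G_{i+1})$ if $G_i$ contains no turning point.
Otherwise, splitting $G_i$ at its turning point gives
$\nu(G_i)+1\le2(\nu(G_{i+1})+1)$. By Step 2 the latter case occurs at most
$15d$ times. As $\nu(G)\le12$, we get $\nu(G_i)+1\le13\cdot2^{15d}$ for all
$i$. The interval $G_i$ meets at most $\nu(G_i)+2$ occupied cells. By
\eqref{eq:15} it contains at most $M=15(13\cdot2^{15d}+1)$ points of $F$.

Now fix a point $y$ and consider the indices $i$ with $y\in G_i$ and
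$x_i\le y$. The interval $G_i$ with the leftmost $x_i$ contains all these
points $x_i$, so there are at most $M$ of them. The same holds for $x_i\ge y$.
Thus $K=2M$ will do.
\end{proof}

\begin{proposition}\label{prop:aperiodic}
Let $x$ be a density point of a measurable set $W\subset I$, and suppose that
$\omega(x)$ contains no periodic point. Then $f^k(W)\cap f^l(W)\ne\emptyset$
for some $k\ne l$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:triple} and put $H=(u-r,u+2r)$, which is $\frac13$-well
inside $G$. For each of the three times $k$, the chain $(G_i)$ has order at
most $dK$, and $\sum_i|H_i|\le K|\hat I|$. So Lemma~\ref{lem:density} applies
with a constant $C$ independent of $\eps$. For small $\eps$ we have
$|H_0\setminus W|<|H_0|/(6C)$, and then
\[
|f^k(H_0)\setminus f^k(W)|<r/2 .
\]
Also, $f^k(H_0)$ contains $(u-r,u)$ or $(u+r,u+2r)$. Two of the three times
give the same one of these intervals, and each of the two corresponding
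iterates of $W$ covers more than half of it.
\end{proof}

\section{Limit sets with periodic points and strongly wandering sets}
\label{sec:periodic}

\begin{proposition}\label{prop:periodic}
Let $x\notin\AsPer$ be a density point of a measurable set $W\subset I$, and
suppose that $\omega(x)$ contains a periodic point $q$. Then there is an
interval $J\subset I$ with $\liminf_{l\to\infty}|J\setminus f^l(W)|=0$.
\end{proposition}

\begin{proof}
{\bf Step 1: A point $z\in\omega(x)$ that is preperiodic but not periodic.}
Let $p$ be the period of $q$ and $g=f^{2p}$. Since $q$ does not attract $x$, we
have $Dg(q)>0$. If $x_m$ is near $q$, then $|g(x_m)-q|>|x_m-q|$. Otherwise $g$
would map the closed interval between $q$ and $x_m$ increasingly into itself,
giving $x\in\AsPer$. Let $n$ run through the times at which $x_n$ is closer to
$q$ than ever before. The points $x_{n-2p}$ then stay away from $q$, so they
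accumulate at some $z\ne q$ with $g(z)=q$. This $z$ is not periodic, because
$g$ fixes $\orb(q)$ pointwise.

\medskip
{\bf Step 2: Two intervals around $z$.}
We first find a small nice interval around $z$, much as in
\cite[Appendix]{BJ}. Any nondegenerate closed interval with endpoint $z$
contains a point $y$ with $z\notin\overline{\orb(y)}$. Indeed, if the interval
lies in $\AsPer$, take any $y$ outside the countable set of preimages of $z$.
If not, Lemma~\ref{lem:top} gives a point $y$ that lands on a periodic orbit
other than that of $q$. Take such a point on each side of $z$, and let $U$ be
the component containing $z$ of the complement of their orbit closures. Then
$U$ is nice. We take it so small that $\overline U$ misses the finite set
$\orb(f(z))$, and that every critical orbit meeting $U$ has $z$ in its closure.

Since $U$ is nice, the first return time to $U$ is locally constant where it
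is finite. If all points of $U$ on one side of $z$ returned, they would do so
at a common time $s\ge1$, and $f^s(z)\in\overline U$, which is false. So there
are points $a<z<b$ in $U$ that never return to $U$. Put $Y=(a,b)$, and choose
$E$ such that every critical orbit meeting $U$ enters $Y$ by time $E$.

\medskip
{\bf Step 3: Record times.}
Let $e(m)=\min\{s\ge0:x_{m+s}\in Y\}$. These numbers are finite because
$z\in\omega(x)$, and unbounded because $q\in\omega(x)$. Let $n$ be one of the
infinitely many times such that $e(n)>E$ and $e(n)>e(m)$ for all $m<n$. Put
$k=n+e(n)$ and $l=k-E$. Let $(G_i)_{i=0}^k$ and $(Y_i)_{i=0}^k$ be the pullback
chains of $U$ and $Y$ along $x$.

For $i<k$ the interval $G_i$ contains neither $a$ nor $b$, so it lies in $Y$ or
misses $Y$. In particular
\begin{equation}\label{eq:miss}
G_i\cap Y=\emptyset\qquad\text{for } n\le i<k .
\end{equation}
This has three consequences.
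\begin{itemize}
\item[(i)] \emph{$G_0,\dots,G_n$ are pairwise disjoint.} Otherwise, iterating
forward, some $G_m$ with $m<n$ meets $G_n$. For $0\le j<e(n)$ the interval
$G_{m+j}$ then meets $G_{n+j}$, so it does not lie in $Y$, so it misses $Y$.
This gives $e(m)\ge e(n)$, a contradiction.
\item[(ii)] \emph{$Y_n,\dots,Y_k$ are pairwise disjoint.} Otherwise, iterating
forward, some $Y_i$ with $n\le i<k$ meets $Y_k=Y$.
\item[(iii)] \emph{$G_n,\dots,G_{l-1}$ contain no critical point.} The orbit of
a critical point in such a $G_i$ meets $U$. So $G_{i+s}$ meets $Y$ for some
$s\le E$, contrary to \eqref{eq:miss}.
\end{itemize}
Moreover $|G_0|\to0$ as $n\to\infty$. If not, by (i) some nondegenerate closed
interval containing $x$ would have pairwise disjoint iterates, contradicting
Lemma~\ref{lem:top}.

\medskip
{\bf Step 4: Adding collars.}
The sets $f^{-E}(U)$ and $f^{-E}(Y)$ have finitely many components. Passing to
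a subsequence of times $n$, we may assume that $G_l=G'$ and $Y_l=Y'$ are fixed.
Note that $\overline{Y'}\subset G'$. Let $Y'$ be $2\xi$-well inside $G'$, and
let $\kappa$ be the constant of Proposition~\ref{prop:koebe} for $\xi$ and
$S=3|\hat I|$. Fix an interval $H\supset\overline{Y'}$ that is $\xi$-well inside
$G'$ and satisfies $|H\setminus Y'|\le|Y'|/\kappa$. Let $(H_i)_{i=0}^l$ be its
pullback chain along $x$.

We claim that $|H_i|\le2|Y_i|$ for $n\le i\le l$. This is true for $i=l$. If it
is true for the indices above $i$, then $\sum_{j=i}^{l-1}|H_j|\le3|\hat I|$ by
(ii). By (iii), Proposition~\ref{prop:koebe} applies to $f^{l-i}:G_i\to G'$ and
gives
\[
|H_i\setminus Y_i|/|Y_i|\le\kappa\,|H\setminus Y'|/|Y'|\le1 .
\]
This proves the claim.

With (i)--(iii) it follows that $\sum_{i=0}^l|H_i|\le3|\hat I|$ and that
$(G_i)_{i=0}^l$ has order at most $d$. By Lemma~\ref{lem:density},
$|f^l(H_0)\setminus f^l(W)|\to0$ as $n\to\infty$. Since $x_l\in Y'$, the
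interval $f^l(H_0)$ contains one of the two components of
$H\setminus\overline{Y'}$. Let $J$ be a component that occurs infinitely often.
Then $\liminf_l|J\setminus f^l(W)|=0$, and $J\subset I$ because
$f^l(W)\subset I$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmA}}]
Suppose that $W$ is strongly wandering and $|W|>0$. Take a density point
$x\in W$; then $x\notin\AsPer$. If $\omega(x)$ contains no periodic point,
Proposition~\ref{prop:aperiodic} gives a contradiction. Otherwise, by
Proposition~\ref{prop:periodic}, infinitely many of the disjoint sets $f^l(W)$
cover more than half of one interval, which is impossible.
\end{proof}

\section{Li-Yorke pairs and scrambled sets}\label{sec:LY}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmB}}]
Let $S$ be scrambled with $|S|>0$. Every iterate of $f$ is injective on $S$.
Two asymptotically periodic points never form a Li-Yorke pair, so after
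removing at most one point we have $S\cap\AsPer=\emptyset$. Let
\[
S'=\{y\in S:\liminf_{n\to\infty}|y_{n+p}-y_n|=0\text{ for some }p\ge1\}.
\]
This set is measurable, and $\omega(y)$ contains a periodic point for each
$y\in S'$.

Suppose that $f^n(y)=f^{n+p}(y')$ with $y,y'\in S$ and $p\ge1$. Then $y\ne y'$,
so $(y,y')$ is Li-Yorke, and hence $y'\in S'$. Thus $S\setminus S'$ is strongly
wandering, and $|S'|>0$ by Theorem~\ref{thmA}.

Proposition~\ref{prop:periodic}, at a density point in $S'$, now gives an
interval $J$ with $\liminf_l|J\setminus f^l(S)|=0$. In particular
$J\not\subset\AsPer$. By Lemma~\ref{lem:top}, some $f^m$ maps two disjoint
subintervals $J_1,J_2\subset J$ onto the same interval $T$. As $f^m$ is
Lipschitz, for suitable $l$ both sets $f^m(J_i\cap f^l(S))$, $i=1,2$, cover more
than half of $T$. So they meet, and $f^{l+m}$ is not injective on $S$. This is a
contradiction.
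\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmC}}]
The sets $\Asymp$ and $\AsPer$ are Borel, and if one point of an asymptotic pair
is in $\AsPer$, so is the other. By Fubini's Theorem it suffices to show that
$W=\{y:(x,y)\in\Asymp\}$ is null for each $x\notin\AsPer$.

Suppose that $f^n(W)$ meets $f^{n+p}(W)$ for some $p\ge1$. Then
$|x_{m+p}-x_m|\to0$, so the limit points of $(x_{jp})_{j\ge0}$ form a connected
set of fixed points of $f^p$. This set is a single point, since otherwise the
sequence would enter it and become constant. So $x\in\AsPer$, which is false.
Hence $W$ is strongly wandering, and Theorem~\ref{thmA} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmD}}]
We use two known facts about a topologically mixing map $f\in\Cnf(I)$. First,
every interval $J\subset I$ has an iterate equal to $I$
\cite[pp.~157--158]{BC}. Second, if there is no Cantor attractor, then almost
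every orbit is dense in $I$; see \cite[Theorems 2 and 5]{Ly} or
\cite[Theorem E]{SV}.

Let $|W|>0$, and take a density point of $W$ with a dense orbit. Its limit set
contains a fixed point, so Proposition~\ref{prop:periodic} provides an interval
$J$. If $f^m(J)=I$, then
$I\setminus f^{l+m}(W)\subset f^m(J\setminus f^l(W))$. Therefore
\begin{equation}\label{eq:full}
\limsup_{n\to\infty}|f^n(W)|=1\qquad\text{whenever } |W|>0 .
\end{equation}
From here we follow \cite{BJ}, including the step from \eqref{eq:full} to
exactness, which is due to Barnes \cite{Ba} (compare also \cite{MN}).

Fix $x$, and suppose that one of the two assertions on $d_n(x,y)$ fails for a
set of points $y$ of positive measure. Then there are $\eta\in(0,\frac12)$, an
integer $m$ and a set $W$ with $|W|>0$ such that either $d_n(x,y)\ge\eta$ for all
$y\in W$, $n\ge m$, or $d_n(x,y)\le\frac12-\eta$ for all $y\in W$, $n\ge m$. In
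both cases $|f^n(W)|\le1-\eta$ for $n\ge m$, contradicting \eqref{eq:full}.

It remains to prove ergodicity. Call a Borel set $Z\subset I$ \emph{saturated}
if $y\in Z$ and $f^n(y)=f^n(y')$ imply $y'\in Z$. For such a set put
$B=Z\setminus f(Z)$. Then $f^n(B)\cap f^{n+1}(B)=\emptyset$ for all $n$. Indeed,
if $f^n(b)=f^{n+1}(b')$ with $b,b'\in B$, then any preimage of $b$ lies in $Z$,
so $b\in f(Z)$. But if $|f^n(B)|$ is close to $1$, so is $|f^{n+1}(B)|$, because
$f$ is onto and Lipschitz. Hence $|B|=0$ by \eqref{eq:full}. It follows that
$|f^n(Z)|$ is non-decreasing, and so it tends to $1$ if $|Z|>0$. The same holds
for the saturated set $I\setminus Z$, and
$f^n(Z)\cap f^n(I\setminus Z)=\emptyset$. Thus $|Z|$ is $0$ or $1$.

If a Borel subset of $I\times I$ equals its preimage under $f\times f$, then all
its horizontal and vertical sections are saturated. So its indicator function
agrees almost everywhere with a function of the first coordinate, and also with
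a function of the second. It is therefore constant almost everywhere.
\end{proof}

\section{Appendix}\label{sec:appendix}

We prove the Koebe Principle by the usual cross-ratio argument, in
infinitesimal form.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:koebe}}]
If $g$ is $C^2$ and $g'\ne0$ on the closed interval between $y$ and $a\ne y$, put
\[
B_g(y,a)=\sgn(a-y)\,\frac{g''(y)}{2g'(y)}
+\frac{|g'(y)|}{|g(a)-g(y)|}-\frac1{|a-y|}.
\]
Direct computation gives the chain rule
\[
B_{g\circ h}(y,a)=B_g(h(y),h(a))\,|h'(y)|+B_h(y,a).
\]
By Taylor's formula, $B_g$ is bounded on any compact interval where $g'\ne0$.
For $g(y)=y^\ell$ with $\ell>1$ and $y>0$ we have
\[
B_g(y,ye^{2t})=\frac{\ell\coth(\ell|t|)-\coth|t|}{2y}\ge0,
\]
since $s\coth s$ increases for $s>0$.

We claim that $B_f\ge-C$ for some $C=C(f)>0$. By compactness it suffices to
check this near each pair $(y_0,a_0)$. If $y_0=a_0$, it follows from the three
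facts just listed. If $y_0\ne a_0$, the last two terms of $B_f$ are bounded, and
so is the first unless $y_0=c\in\Crit$. In that case $y$ lies between $c$ and
$a$, and the first term equals
$\frac{\ell_c-1}2|\varphi_c'(y)/\varphi_c(y)|+O(1)$. This proves the claim.

Now let $g=f^k$ and $G=(a,b)$. For $y\in H$, the chain rule shows that
$B_g(y,\cdot)\ge-C\sum_{i<k}|Df^i(y)|$ on $G\setminus\{y\}$. Letting the second
argument tend to $a$ and to $b$, we obtain
\[
\frac1{b-y}-w(y)\le\frac{g''(y)}{2g'(y)}\le w(y)-\frac1{y-a},
\]
where
\[
w(y)=\frac{|g'(y)|}{\xi|g(H)|}+C\sum_{i<k}|Df^i(y)| .
\]
Here $\int_Hw\le R:=1/\xi+CS$. Integrating $|g''/g'|\le2w$ over $H$ gives the
distortion bound $\kappa=e^{2R}$. Integrating $\frac1{y-a}+\frac1{b-y}\le2w$
gives $1+|H|/|L|\le e^{2R}$ for each component $L$ of $G\setminus H$. So we can
take $\xi'=e^{-2R}$.
\end{proof}

\end{document}
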